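# Improved Bounds for the Gale–Berlekamp Switching Game with Randomized Hadamard Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gale–Berlekamp switching game, whose value $G_n$ is the smallest $\ell_\infty\to\ell_1$ norm of an $n\times n$ sign matrix. Hadamard matrices give the classical bound $G_n\le(1+o(1))n^{3/2}$. We show that the constant $1$ is not optimal: $G_n\le(0.977+o(1))n^{3/2}$. The proof constructs random Hadamard matrices that obey large deviation bounds close to those of Haar orthogonal matrices. The same matrices have discrepancy at least $1.023\sqrt n$, so the constant in Spencer's theorem stays bounded away from $1$ as $n\to\infty$. Our main tool is a two-replica second moment, which we show is governed by Gaussian functions even though the matrices are discrete.

## 1 Introduction

### 1.1 Motivation

In the Gale–Berlekamp game, one player lights some bulbs in an $n\times n$ array. The other player toggles whole rows and columns, and tries to maximize the number of dark bulbs minus the number of lit ones. If the bulbs are encoded by a sign matrix $A$, the second player achieves
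$$\|A\|_{\infty\to1}=\max_{x,y\in\{\pm1\}^n}y^{\mathsf T}Ax=\max_{x\in\{\pm1\}^n}\|Ax\|_1 .$$
The value of the game is $G_n=\min_{A\in\{\pm1\}^{n\times n}}\|A\|_{\infty\to1}$. The classical bounds [1, 6, 13, 20] are
$$\big(\sqrt{2/\pi}-o(1)\big)n^{3/2}\le G_n\le(1+o(1))n^{3/2}.\tag{1.1}$$

The upper bound comes from Hadamard matrices. Such a matrix has $\|Hx\|_2=n$, and hence $\|Hx\|_1\le n^{3/2}$. This is nearly tight exactly when some sign vector has an image whose entries are nearly equal in modulus. To improve on it, one must exclude every such vector.

The same obstacle appears in discrepancy theory. Spencer [22] proved that every square sign matrix satisfies
$$\operatorname{disc}(A):=\min_{x\in\{\pm1\}^n}\|Ax\|_\infty=O(\sqrt n).$$
Hadamard matrices have discrepancy at least $\sqrt n$. Bandeira, Kireeva, Maillard and Rödder [3] conjectured that $\limsup_n\max_A\operatorname{disc}(A)/\sqrt n>1$.

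Haar matrices suggest that both bounds can be improved. If $O$ is uniform on the orthogonal group and $x,y$ are sign vectors, then $\mathbb P(y^{\mathsf T}Ox\ge cn)\le(1-c^2)^{n/2+o(n)}$. A union bound gives $\|O\|_{\infty\to1}\le(\sqrt{15/16}+o(1))n$ with high probability [12], and $\sqrt{15/16}\approx0.968$. However, $\sqrt n\,O$ is far from a sign matrix. Randomly signing or permuting a fixed Hadamard matrix does not help, since these operations preserve its norm.

### 1.2 Our main contribution

We construct Hadamard matrices that recover most of the gain available to Haar matrices.

**Theorem 1.** *There are integers $n_1<n_2<\cdots$ with $n_{i+1}/n_i\to1$ such that, for each $n=n_i$, some Hadamard matrix $H$ of order $n$ satisfies*
$$\|H\|_{\infty\to1}\le0.977\,n^{3/2}.$$
*Consequently, $\limsup_{n\to\infty}G_n/n^{3/2}\le0.977$.*

The theorem has two further consequences, proved in Appendix C.

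**Corollary 1.**

1. *We have $\liminf_{n\to\infty}\max_{A\in\{\pm1\}^{n\times n}}\operatorname{disc}(A)/\sqrt n\ge1/0.977>1.023$.*
2. *For $n=n_i$, the Banach–Mazur distance between $\ell_1^n$ and $\ell_\infty^n$ is at most $0.977\sqrt n$.*

Thus the upper bound in (1.1) is not asymptotically sharp, and the conjecture of [3] holds with an explicit margin in all large dimensions. We do not determine the optimal constant in either problem.

### 1.3 Related Work

**The switching game.** The bounds (1.1) go back to the work of Brown and Spencer [6] and Gordon and Witsenhausen [13]. Pellegrino and Raposo [20] obtain the asymptotic constant $1$ for the multilinear version as well. We know of no smaller published constant in (1.1). For a Hadamard matrix, $\|H\|_{\infty\to1}$ is the largest excess in its equivalence class, a quantity studied by Best [5].

**Sylvester matrices.** Schmidt [21] showed that Sylvester matrices have discrepancy $(1+o(1))\sqrt n$. Their $\ell_\infty\to\ell_1$ norm is therefore $(1-o(1))n^{3/2}$, so they cannot be used for either problem.

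**Haar and structured matrices.** Structured orthogonal matrices are known to behave like Haar matrices under iterative algorithms [10]. See [16] for related open questions. We need to control all $2^n$ inputs at once. In that setting structured matrices can have exceptional configurations, as Marinari, Parisi and Ritort observed [17].

**Proof Techniques.** Our proof resembles the method that Dudeja, Ma and Maleki [9], building on Mondelli and Montanari [19], developed for phase retrieval with Haar matrices. They work at a small positive noise level and control the quantity of interest by a two-replica second moment. They evaluate this moment through a Gaussian representation, exponential tilting and the Laplace method. We also use a two-replica second moment and exponential tilting.

Their Gaussian representation relies on Haar invariance, which Hadamard matrices lack. We replace it by a doubling argument. Doubling is a known route to Gaussian extremizers [11, 15], and it also underlies channel polarization [2]. The weaving product in our construction is due to Craigen [7] and Diţă [8].

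We also recall, without being able to give a reference, two recent informal announcements. One gave a much smaller margin in the conjecture of [3]. The other used recursive and woven Hadamard matrices for the analogue of the game for quadratic forms. We claim no priority for these ideas or for the bare strict inequality in that conjecture.

### 1.4 Notation

**Linear algebra.** An $m\times m$ orthogonal matrix is *flat* if all its entries equal $\pm m^{-1/2}$. Each occurrence of $\Pi$ denotes an independent, uniformly random signed permutation matrix. In even dimension we write
$$R=\frac1{\sqrt2}\begin{pmatrix}I&I\\I&-I\end{pmatrix},$$
so that $R=R^{\mathsf T}=R^{-1}$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the $L^2$ norm of a function.

**Probability.** The density of $\mathcal N(0,t)$ is $\gamma_t$. For $f:\mathbb R\to\mathbb R$, we put $f^{\otimes m}(u)=\prod_if(u_i)$. The empirical law of $v\in\mathbb R^m$ is $L_v=\frac1m\sum_i\delta_{v_i}$. Probability measures carry the weak topology, and $W_2$ is the quadratic Wasserstein distance. Logarithms are natural.

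**Gaussian mixtures.** For a finite nonempty set $\mathcal X\subset\mathbb R$ and $t>0$, let
$$f_{\mathcal X,t}(u)=\sum_{z\in\mathcal X}\gamma_t(u-z).$$
We call these functions *admissible*. We use the alphabets $\mathcal A=\{0,\pm\sqrt2\}$ and $\mathcal B=\{\pm1\}$.

### 1.5 Outline

Section 2 defines the random matrices and bounds their norm in terms of a second moment $\mathscr L$. Section 3 shows that $\mathscr L$ is dominated by vectors with Gaussian empirical law, and bounds their contribution. Section 4 combines these facts by the Laplace method. Section 5 chooses the noise levels and proves Theorem 1.

## 2 The Switching Game and the Second Moment

Fix a Hadamard matrix $H_0$ of order $d$. For $k\ge0$, set
$$m=m_k=2^kd,\qquad N=m^2,\qquad n=2N.$$
All limits are taken as $k\to\infty$ with $d$ fixed.

**Definition 1 (The Randomized Hadamard Ensemble).** The construction has three stages.

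1. *Doubling.* Let $K_0=\Pi H_0/\sqrt d$ and $K_{k+1}=\Pi R\operatorname{diag}(K_k,K_k')$, where $K_k'$ is an independent copy of $K_k$.
2. *Weaving.* Take independent copies $A_1,\dots,A_m,B_1,\dots,B_m$ of $K_k$, and view $u\in\mathbb R^N$ as an $m\times m$ array. Apply $A_j$ to its $j$th row for each $j$. Then apply $B_i^{\mathsf T}$ to the $i$th column of the result for each $i$. Call the output $Wu$.
3. *Splitting.* With independent copies $W^+,W^-$ of $W$, let $U=\operatorname{diag}(W^+\Pi^+,W^-\Pi^-)R$.

All three matrices are orthogonal. The matrices $K_k$ are flat by induction. The entry of $W$ from position $(j,l)$ to position $(j',i)$ is $B_i(j,j')A_j(i,l)=\pm1/m$. So $W$ and $U$ are flat, and $\sqrt n\,U$ is a Hadamard matrix.

Let $\mathcal T_j$ be the set of vectors in $\mathcal A^N$ with exactly $j$ nonzero entries, and put
$$S_j(\beta)=\mathbb E\sum_{z\in\mathcal T_j}\sum_{y\in\mathcal B^N}\exp(\beta\,y^{\mathsf T}Wz).$$

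**Lemma 1.** *For $c,\beta>0$,*
$$\mathbb P(\|U\|_{\infty\to1}>cn)\le\sum_j\binom Nj^{-1}e^{-\beta cn}\,S_j(\beta)\,S_{N-j}(\beta),\tag{2.1}$$
*where the sum is over those $j$ with $\sqrt{2j/N}+\sqrt{2(N-j)/N}>2c$.*

*Proof.* For $x\in\mathcal B^n$, write $Rx=(z^+,z^-)$. These two vectors lie in $\mathcal A^N$ and have complementary supports. Exactly $\binom Nj2^N$ choices of $x$ give $z^+\in\mathcal T_j$. For such an $x$, Cauchy–Schwarz gives
$$y^{\mathsf T}Ux\le\sqrt N\big(\sqrt{2j}+\sqrt{2(N-j)}\big),$$
so only the stated values of $j$ matter. The vectors $\Pi^+z^+$ and $\Pi^-z^-$ are independent and uniform on $\mathcal T_j$ and $\mathcal T_{N-j}$. Hence
$$\mathbb E\sum_{y\in\mathcal B^n}e^{\beta y^{\mathsf T}Ux}=\frac{S_j(\beta)S_{N-j}(\beta)}{|\mathcal T_j||\mathcal T_{N-j}|}=\frac{S_j(\beta)S_{N-j}(\beta)}{\binom Nj^22^N}.$$
Sum over $x$ and apply Markov's inequality. ∎

For admissible $f$, introduce
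$$F_k(u)=\mathbb E f^{\otimes m}(K_k^{\mathsf T}u),\qquad
\mathscr L_k(f)=\|F_k\|^2=\mathbb E\int f^{\otimes m}(K_k^{\mathsf T}u)\,f^{\otimes m}(K_k'^{\mathsf T}u)\,du .$$
The function $F_k$ is invariant under signed permutations of its coordinates. The next lemma reduces the problem to the two-replica integral $\mathscr L_k$.

**Lemma 2.** *For admissible $f$ and $g$,*
$$\mathbb E\int f^{\otimes N}(u)\,g^{\otimes N}(Wu)\,du\le\big(\mathscr L_k(f)\mathscr L_k(g)\big)^{m/2}.\tag{2.2}$$
*In particular, let $a,t_1,t_2>0$, $t=t_1+t_2$ and $\beta=a/t$. Then*
$$S_j(\beta)\le(2\pi t)^{N/2}\exp\Big(\frac{2j+Na^2}{2t}\Big)\big(\mathscr L_k(f_{\mathcal A,t_1})\,\mathscr L_k(f_{a\mathcal B,t_2})\big)^{m/2}.\tag{2.3}$$

*Proof.* Change variables from $u$ to the array $w$ obtained after the row operations. The integrand becomes
$$\prod_jf^{\otimes m}(A_j^{\mathsf T}w_{j\cdot})\prod_ig^{\otimes m}(B_i^{\mathsf T}w_{\cdot i}).$$
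By independence its expectation is $\prod_jF_k(w_{j\cdot})\prod_i\tilde F_k(w_{\cdot i})$, where $\tilde F_k$ is defined from $g$. Cauchy–Schwarz in $w$ proves (2.2).

For $f=f_{\mathcal A,t_1}$ and $g=f_{a\mathcal B,t_2}$, Gaussian convolution shows that the integral in (2.2) equals
$$\sum_{z\in\mathcal A^N}\sum_{y\in\mathcal B^N}\gamma_t^{\otimes N}(Wz-ay).$$
For $z\in\mathcal T_j$ we have $\|Wz-ay\|^2=2j+Na^2-2a\,y^{\mathsf T}Wz$. Keeping only these terms gives (2.3). ∎

**Remark 1.** If $K_k$ were Haar, $F_k(u)$ would be the expectation of $f^{\otimes m}$ at a Gaussian vector conditioned to have norm $\|u\|$. Integrals of this type are evaluated in [9]. In our setting $F_k$ is not radial, and we must first identify the vectors that carry its mass.

**Remark 2.** The splitting stage is necessary. If the intermediate array is $\sqrt m\,I$, then both $u$ and $Wu$ are sign vectors. Thus $\|W\|_{\infty\to1}=N$ always. This is the mechanism behind the Maiorana–McFarland bent functions [18]. The factor $\binom Nj^{-1}$ in (2.1) removes such configurations.

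## 3 Asymptotic Analysis of $\mathscr L$

Fix an admissible $f$, and write $\ell_k=m_k^{-1}\log\|F_k\|$.

### 3.1 The Dominant Empirical Laws

On $\mathbb R^{2m}$, define $J_k(u)=(F_k\otimes F_k)(Ru)$. Consider the probability densities
$$P_k=F_k^2/\|F_k\|^2,\qquad Q_k=J_k^2/\|J_k\|^2 .$$

**Lemma 3.** *The sequence $\ell_k$ is nonincreasing, and*
$$\int\sqrt{P_{k+1}Q_k}=e^{-2m_k(\ell_k-\ell_{k+1})}.$$

*Proof.* Definition 1 gives $F_{k+1}(u)=\mathbb E J_k(\Pi^{\mathsf T}u)$. So $F_{k+1}$ is the orthogonal projection of $J_k$ onto the functions invariant under signed permutations. It follows that
$$\|F_{k+1}\|\le\|J_k\|=\|F_k\|^2,\qquad\langle F_{k+1},J_k\rangle=\|F_{k+1}\|^2.$$
The first relation gives monotonicity. By the second, the integral equals $\|F_{k+1}\|/\|F_k\|^2$. ∎

Let $\ell=\lim\ell_k$. If $\ell$ is finite, the integral in Lemma 3 is $e^{-o(m)}$. The two densities then cannot be separated by an event of exponentially small probability.

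Under $P_{k+1}$, the two halves of $u$ are randomly matched. Under $Q_k$, the same holds for the two halves of $Ru$. Independence in both coordinate systems characterizes Gaussian laws, and this leads to the next proposition. For a set $\mathcal O$ of probability measures, write
$$\Omega_k(\mathcal O,B)=\{v\in\mathbb R^m:L_v\in\mathcal O,\ \|v\|^2\le Bm\}.$$

**Proposition 1.** *Suppose $\ell>-\infty$. There are $B<\infty$ and a compact set $\mathcal C$ of Gaussian laws, possibly degenerate, such that every open set $\mathcal O\supset\mathcal C$ satisfies*
$$\lim_{k\to\infty}\frac1m\log\int_{\Omega_k(\mathcal O,B)}F_k^2=2\ell.$$

The proof is in Appendix A.1.

### 3.2 The Contribution of a Gaussian Law

**Definition 2 (The Gaussian Overlap).** Let $\phi_{s,\omega}(u)=\sqrt{\gamma_\omega(u-s)}$, and define
$$\kappa(f)=\sup_{s\in\mathbb R,\ \omega>0}\int f(u)\,\phi_{s,\omega}(u)\,du.$$

Orthogonal maps preserve isotropic Gaussians up to a change of center. Therefore, for every $s\in\mathbb R^m$ and $\omega>0$,
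$$\int F_k(u)\prod_i\phi_{s_i,\omega}(u_i)\,du=\mathbb E\prod_i\int f\,\phi_{(K_k^{\mathsf T}s)_i,\,\omega}\le\kappa(f)^m.\tag{3.1}$$
A Gaussian change of measure turns (3.1) into the following local bound.

**Proposition 2.** *For every Gaussian law $\mu$, possibly degenerate, every $B<\infty$ and every $\varepsilon>0$, there is an open set $\mathcal O\ni\mu$ such that*
$$\limsup_{k\to\infty}\frac1m\log\int_{\Omega_k(\mathcal O,B)}F_k^2\le2\log\kappa(f)+\varepsilon.$$

The proof is in Appendix A.2. A vector whose empirical law is close to $\mu$ may still have much of its energy on $o(m)$ coordinates. The center $s$ in (3.1) absorbs those coordinates.

## 4 The Laplace Method

**Proposition 3.** *For every admissible $f$,*
$$\lim_{k\to\infty}\frac1m\log\mathscr L_k(f)\le2\log\kappa(f).$$

*Proof.* The limit equals $2\ell$, and we may assume that it is finite. Take $B$ and $\mathcal C$ from Proposition 1, and fix $\varepsilon>0$. By compactness, finitely many of the neighborhoods supplied by Proposition 2 cover $\mathcal C$. Applying Proposition 1 to their union gives $2\ell\le2\log\kappa(f)+\varepsilon$. ∎

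Together with Lemma 2, this gives a general bound for the woven ensemble.

**Corollary 2.** *For all admissible $f$ and $g$,*
$$\limsup_{k\to\infty}\frac1N\log\mathbb E\int f^{\otimes N}(u)\,g^{\otimes N}(Wu)\,du\le\log\kappa(f)+\log\kappa(g).$$

## 5 Choice of the Noise Levels

A Gaussian integral, with the substitution $V=2\omega+t$, gives
$$\kappa(f_{\mathcal X,t})=\pi^{-1/4}\,\Xi_{\mathcal X}(t),$$
where
$$\Xi_{\mathcal X}(t)=\sup_{V>t}\frac{(V-t)^{1/4}}{V^{1/2}}\,\Theta_{\mathcal X}(V),\qquad
\Theta_{\mathcal X}(V)=\max_{s}\sum_{z\in\mathcal X}e^{-(z-s)^2/(2V)}.$$
The function $\Theta_{\mathcal X}$ is nondecreasing and $\Xi_{\mathcal X}$ is nonincreasing. Rescaling $V$ shows that
$$\Xi_{a\mathcal X}(t)=a^{-1/2}\,\Xi_{\mathcal X}(t/a^2)\quad(a>0),\qquad
\Xi_{\mathcal X}(t/a)\le a^{1/4}\,\Xi_{\mathcal X}(t)\quad(a\ge1).\tag{5.1}$$

We need only two numerical values. They are verified in Appendix B.

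**Proposition 4.** *We have $\Xi_{\mathcal A}(0.021)\le1.865$ and $\Xi_{\mathcal B}(0.09)\le1.3$.*

From now on, $c=0.977$ and $\beta=1/0.111$.

**Lemma 4.** *If $2j/N\to a^2$ along a subsequence, with $a\ge1/2$, then along that subsequence*
$$\limsup\frac1N\log S_j(\beta)\le\beta a+0.1331+\tfrac14\log\max(1,a).$$

*Proof.* Take $t_1=0.021$ and $t_2=0.111a-0.021$, so that $t=0.111a$ and $a/t=\beta$.

If $1/2\le a\le1$, then $t_2/a^2\ge0.09$, because
$$0.09a^2-t_2=(a-1)(0.09a-0.021)\le0.$$
If $a\ge1$, then $t_2/a^2\ge0.09/a$. In both cases (5.1) and Proposition 4 give
$$\Xi_{a\mathcal B}(t_2)\le1.3\,a^{-1/2}\max(1,a)^{1/4}.$$
By (2.3) and Proposition 3, the limsup is at most
$$\tfrac12\log(2\pi\cdot0.111a)+\beta a+\log\!\Big(\pi^{-1/2}\cdot1.865\cdot1.3\,a^{-1/2}\max(1,a)^{1/4}\Big).$$
Finally, $\frac12\log0.222+\log1.865+\log1.3<0.1331$. ∎

**Corollary 3.** *Theorem 1 holds.*

*Proof.* Consider any sequence of terms in (2.1), and pass to a subsequence on which $j/N$ converges. By symmetry, write its limit as $(1+\epsilon)/2$ with $\epsilon\ge0$. Put $a_\pm=\sqrt{1\pm\epsilon}$. The restriction on $j$ gives $a_-\ge2c-\sqrt2>1/2$, so Lemma 4 applies to both factors.

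We use three elementary bounds:
$$\lim\frac1N\log\binom Nj\ge\log2-\epsilon^2,\qquad
\frac{a_++a_-}2\le1-\frac{\epsilon^2}8,\qquad
\log a_+\le\frac\epsilon2.$$
The first is the bound of relative entropy by the $\chi^2$ divergence. Since $n=2N$, the upper limit of $n^{-1}$ times the logarithm of the term is at most
$$-\frac{\log2}2+\beta(1-c)+0.1331+\Big[\frac\epsilon{16}-\Big(\frac\beta8-\frac12\Big)\epsilon^2\Big].$$
The bracket is at most $0.0016$ for every $\epsilon$. The whole expression is therefore at most
$$-0.3465+0.2073+0.1331+0.0016=-0.0045.$$
Hence, for all large $k$, every term in (2.1) is at most $e^{-0.004n}$. There are at most $N+1$ terms, so with probability tending to one the Hadamard matrix $H=\sqrt n\,U$ satisfies $\|H\|_{\infty\to1}\le0.977n^{3/2}$.

This proves existence for the orders $n=2\cdot4^kd^2$, for each Hadamard order $d$ and all $k\ge k_0(d)$. Kronecker powers allow $d=12^r$ for every $r\ge1$. Since $\log_212$ is irrational, the numbers $\log_4(2\cdot12^{2r})$ are dense modulo one. Finitely many values of $r$ give any prescribed density, so the ratios of consecutive available orders tend to one.

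For general $n$, take the next available order and keep an $n\times n$ submatrix. Deleting rows or columns cannot increase the $\ell_\infty\to\ell_1$ norm. This gives the bound on $G_n$. ∎

## 6 Conclusions and Future Work

We showed that the Hadamard bound for the Gale–Berlekamp game can be improved by a constant factor, and obtained a corresponding lower bound on Spencer's constant. Both results come from bounding a second moment for discrete random matrices by a variational problem over Gaussian functions. Several questions remain.

**The Optimal Constant.** The lower and upper limits of $G_n/n^{3/2}$ lie in $[\sqrt{2/\pi},\,0.977]$. We do not know whether they coincide, or whether sign matrices can attain the Haar first-moment value $\sqrt{15/16}$.

**Larger Discrepancy.** Corollary 1 uses only the $\ell_1$ bound. Applying Corollary 2 to a test function adapted to the cube may give a better constant.

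**Explicit Constructions.** Our matrices are random. It would be useful to have a deterministic family with the same property, or an efficient way to certify it.

## References

1. N. Alon and J. H. Spencer. *The Probabilistic Method*, 4th edition. Wiley, 2016.
2. E. Arıkan. Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels. *IEEE Trans. Inf. Theory* 55, 2009.
3. A. S. Bandeira, A. Kireeva, A. Maillard and A. Rödder. Randomstrasse101: open problems of 2024. arXiv:2504.20539.
4. S. N. Bernstein. On a property which characterizes the Gaussian law. *Trudy Leningrad. Politekh. Inst.* 3, 1941.
5. M. R. Best. The excess of a Hadamard matrix. *Indag. Math.* 39, 1977.
6. T. A. Brown and J. H. Spencer. Minimization of ±1 matrices under line shifts. *Colloq. Math.* 23, 1971.
7. R. Craigen. The craft of weaving matrices. *Congr. Numer.* 92, 1993.
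8. P. Diţă. Some results on the parametrization of complex Hadamard matrices. *J. Phys. A* 37, 2004.
9. R. Dudeja, J. Ma and A. Maleki. Information theoretic limits for phase retrieval with subsampled Haar sensing matrices. *IEEE Trans. Inf. Theory* 66, 2020.
10. R. Dudeja, Y. M. Lu and S. Sen. Universality of approximate message passing with semirandom matrices. *Ann. Probab.* 51, 2023.
11. Y. Geng and C. Nair. The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages. *IEEE Trans. Inf. Theory* 60, 2014.
12. C. E. González-Guillén, C. Lancien, C. Palazuelos and I. Villanueva. Random quantum correlations are generically non-classical. *Ann. Henri Poincaré* 18, 2017.
13. Y. Gordon and H. S. Witsenhausen. On extensions of the Gale–Berlekamp switching problem and constants of $\ell_p$-spaces. *Israel J. Math.* 11, 1972.
14. M. Kac. On a characterization of the normal distribution. *Amer. J. Math.* 61, 1939.
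15. E. H. Lieb. Gaussian kernels have only Gaussian maximizers. *Invent. Math.* 102, 1990.
16. A. Maleki et al. High-dimensional statistics: reflections on progress and open problems. arXiv:2605.05076.
17. E. Marinari, G. Parisi and F. Ritort. Replica field theory for deterministic models II. *J. Phys. A* 27, 1994.
18. R. L. McFarland. A family of difference sets in non-cyclic groups. *J. Combin. Theory Ser. A* 15, 1973.
19. M. Mondelli and A. Montanari. Fundamental limits of weak recovery with applications to phase retrieval. *Found. Comput. Math.* 19, 2019.
20. D. Pellegrino and A. Raposo Jr. Constants of the Kahane–Salem–Zygmund inequality asymptotically bounded by 1. *J. Funct. Anal.* 282, 2022.
21. K.-U. Schmidt. Asymptotically optimal Boolean functions. *J. Combin. Theory Ser. A* 164, 2019.
22. J. Spencer. Six standard deviations suffice. *Trans. Amer. Math. Soc.* 289, 1985.

## A Proofs from Section 3

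We use the following classical result.

**Fact 1 (Kac–Bernstein [4, 14]).** *Let $X,Y$ be independent real random variables. If $X+Y$ and $X-Y$ are also independent, then $X$ and $Y$ are Gaussian, possibly degenerate.*

An admissible $f$ is positive and satisfies
$$f(u)\le C_0e^{-c_0u^2},\qquad|(\log f)'(u)|\le C_0(1+|u|),$$
for some constants $c_0,C_0>0$. Because $K_k$ is orthogonal, for a constant $C$ depending only on $f$ we obtain
$$F_k(u)\le C_0^me^{-c_0\|u\|^2},\qquad
\frac{F_k(u)}{F_k(u')}\le\exp\!\big(C(\sqrt m+\|u\|+\|u'\|)\|u-u'\|\big).\tag{A.1}$$
Both bounds hold for each realization of $K_k$, and hence for the average.

### A.1 Proof of Proposition 1

Enumerate $\mathbb Q^2$ as $(s_l,t_l)_{l\ge1}$. For a law $\nu$ on $\mathbb R^2$ with characteristic function $\hat\nu$, define
$$D(\nu)=\sum_{l\ge1}2^{-l}\,\big|\hat\nu(s_l,t_l)-\hat\nu(s_l,0)\hat\nu(0,t_l)\big|.$$
This function is weakly continuous, and it vanishes exactly on product measures.

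Let $\nu^\circ$ be the image of $\nu$ under $(x,y)\mapsto(x+y,x-y)/\sqrt2$. For $u=(u',u'')\in\mathbb R^{2m}$, put $\nu_u=\frac1m\sum_i\delta_{(u_i',u_i'')}$. Then $\nu_{Ru}=\nu_u^\circ$.

**Step 1: Random matchings.** Fix $u'$ and permute $u''$ uniformly at random. The marginals of $\nu_u$ do not change, and $\hat\nu_u(s,t)$ has mean $\hat\nu_u(s,0)\hat\nu_u(0,t)$. A transposition changes $\hat\nu_u(s,t)$ by at most $4/m$. Expose the permutation one value at a time, and apply Azuma's inequality to the real and imaginary parts. The deviation from the mean exceeds $\delta/2$ with probability at most $4e^{-m\delta^2/512}$.

The terms of $D$ beyond some index depending on $\delta$ sum to at most $\delta/2$. Hence any law invariant under permutations of $u''$ satisfies
$$\mathbb P(D(\nu_u)>\delta)\le C_\delta e^{-m\delta^2/512}.\tag{A.2}$$
This applies to $u$ under $P_{k+1}$. It also applies to $Ru$ under $Q_k$, since $Ru$ then has density $P_k\otimes P_k$.

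**Step 2: Tails.** By (A.1),
$$\int_{\|v\|^2>B_0m}F_k^2\le C_0^{2m}(\pi/c_0)^{m/2}e^{-c_0B_0m}.$$
Also $\|F_k\|^2\ge e^{2m\ell}$. For a sufficiently large $B_0$, we therefore have $P_k(\|v\|^2>B_0m_k)\le e^{-m_k}$ for all $k$. Set $B=2B_0$.

**Step 3: Comparing the two densities.** For $\delta>0$, define the subsets of $\mathbb R^{2m}$
$$\mathcal E=\{D(\nu_u)\le\delta,\ \|u\|^2\le Bm\},\qquad\mathcal E'=\{D(\nu_{Ru})\le\delta\}.$$
Steps 1 and 2 show that $P_{k+1}(\mathcal E^c)$ and $Q_k(\mathcal E'^c)$ are exponentially small in $m$. Lemma 3 and Cauchy–Schwarz give
$$e^{-o(m)}=\int\sqrt{P_{k+1}Q_k}\le\sqrt{P_{k+1}(\mathcal E^c)}+\sqrt{Q_k(\mathcal E'^c)}+\sqrt{Q_k(\mathcal E\cap\mathcal E')}.$$
Thus $Q_k(\mathcal E\cap\mathcal E')=e^{-o(m)}$.

**Step 4: Compactness.** For $\delta\ge0$, let $\mathcal M_\delta$ consist of the laws $\nu$ on $\mathbb R^2$ such that
$$\int(x^2+y^2)\,d\nu\le B,\qquad D(\nu)\le\delta,\qquad D(\nu^\circ)\le\delta.$$
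These sets are compact, and they decrease to $\mathcal M_0$ as $\delta\downarrow0$. Let $\mathcal C$ be the set of first marginals of laws in $\mathcal M_0$. It is compact, and by Fact 1 it consists of Gaussian laws.

Let $\mathcal O\supset\mathcal C$ be open. By compactness, there is $\delta>0$ such that every law in $\mathcal M_\delta$ has its first marginal in $\mathcal O$. On $\mathcal E\cap\mathcal E'$ we have $\nu_{Ru}\in\mathcal M_\delta$, so the first half of $Ru$ belongs to $\Omega_k(\mathcal O,B)$. Under $Q_k$, that half has density $P_k$. Consequently
$$P_k(\Omega_k(\mathcal O,B))=e^{-o(m)}.$$
Multiplying by $\|F_k\|^2=e^{2m\ell+o(m)}$ completes the proof. ∎

### A.2 Proof of Proposition 2

Write $\mu=\mathcal N(b,\omega)$. For $\omega>0$, let $h=\frac12\log(2\pi e\omega)$. We bound the volume of the region and the height of $F_k$ on it separately.

**Step 1: Volume.** For $\lambda,\eta,M>0$, let
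$$\psi(u)=\min\{(u-b)^2,M\},\qquad\mathcal O_1=\Big\{\mu':\int\psi\,d\mu'<\omega+\eta\Big\}.$$
This is an open neighborhood of $\mu$. On $\Omega_k(\mathcal O_1,B)$,
$$1\le\exp\Big(\lambda m(\omega+\eta)+\eta Bm-\lambda\sum_i\psi(v_i)-\eta\|v\|^2\Big).$$
Integrating gives
$$\frac1m\log\operatorname{vol}\Omega_k(\mathcal O_1,B)\le\lambda(\omega+\eta)+\eta B+\log\int e^{-\lambda\psi(u)-\eta u^2}du.$$
By dominated convergence, the last term is at most $\frac12\log(\pi/\lambda)$ once $M$ is large. Given $\lambda$, we may therefore choose $\eta$ and $M$ so that
$$\frac1m\log\operatorname{vol}\Omega_k(\mathcal O_1,B)\le\lambda\omega+\frac12\log\frac\pi\lambda+\frac\varepsilon2.\tag{A.3}$$

If $\omega=0$, take $\lambda$ large and use $F_k\le C_0^m$. This proves the proposition in that case. If $\omega>0$, take $\lambda=1/(2\omega)$. The right side of (A.3) is then $h+\varepsilon/2$.

**Step 2: Height.** Assume $\omega>0$. Consider vectors $v=v^{(k)}$, along any subsequence, with $\|v\|^2\le Bm$ and $L_v\to\mu$. We claim that
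$$\limsup\frac1m\log F_k(v)\le\log\kappa(f)-\frac h2.\tag{A.4}$$

Let $I=\{i:|v_i|\le M_k\}$, where $M_k\to\infty$ sufficiently slowly. Then $|I|/m\to1$. The empirical law of $(v_i)_{i\in I}$ converges to $\mu$ weakly and in second moment, and hence in $W_2$.

Set $s_i=b$ for $i\in I$ and $s_i=v_i$ otherwise, and let $\xi\sim\mathcal N(0,\omega I_m)$. There are $\varepsilon_k\to0$ and events $\mathcal G_k$, of probability tending to one, on which the following hold:

- $\big|\|\xi\|^2/m-\omega\big|\le\varepsilon_k$;
- $\sum_{i\notin I}\xi_i^2\le\varepsilon_km$;
- the empirical law of $(b+\xi_i)_{i\in I}$ is within $\varepsilon_k$ of $\mu$ in $W_2$.

On $\mathcal G_k$, match the coordinates in $I$ in increasing order. This produces a permutation $v'$ of $v$ with $\|v'-(s+\xi)\|=o(\sqrt m)$, uniformly in $\xi$. Permutation invariance and (A.1) give
$$F_k(v)=F_k(v')\le e^{o(m)}F_k(s+\xi).$$
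On the same event, $\sqrt{\gamma_\omega^{\otimes m}(\xi)}=e^{-mh/2+o(m)}$. Averaging over $\xi$ and using (3.1), we obtain
$$\begin{aligned}
\mathbb P(\mathcal G_k)\,F_k(v)&\le e^{o(m)}\int_{\mathcal G_k}F_k(s+\xi)\,\gamma_\omega^{\otimes m}(\xi)\,d\xi\\
&\le e^{-mh/2+o(m)}\int F_k(u)\prod_i\phi_{s_i,\omega}(u_i)\,du\\
&\le e^{-mh/2+o(m)}\,\kappa(f)^m.
\end{aligned}$$
This proves (A.4).

**Step 3: Conclusion.** There is an open set $\mathcal O_2\ni\mu$ such that, for all large $k$,
$$\frac1m\log F_k\le\log\kappa(f)-\frac h2+\frac\varepsilon4\qquad\text{on }\Omega_k(\mathcal O_2,B).$$
Otherwise, shrinking neighborhoods would give a sequence contradicting (A.4). Take $\mathcal O=\mathcal O_1\cap\mathcal O_2$, and multiply the squared height bound by the volume bound. The terms involving $h$ cancel, which proves the proposition. ∎

## B Proof of Proposition 4

Write $\alpha_t(V)=(V-t)^{1/4}V^{-1/2}$. This function increases up to $V=2t$, where it equals $(4t)^{-1/4}$, and decreases afterwards.

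Let $\vartheta(x)=\sum_{l\in\mathbb Z}e^{-xl^2}$. A periodized Gaussian has positive Fourier coefficients, so it is largest at the points of its lattice. Enlarging each alphabet to a lattice or a translate of one gives
$$\Theta_{\mathcal B}(V)\le\vartheta(2/V),\qquad\Theta_{\mathcal A}(V)\le\vartheta(1/V).\tag{B.1}$$

**The alphabet $\mathcal B$ for $V\ge1$.** The inequality $\cosh u\le e^{u^2/2}$ shows that $\Theta_{\mathcal B}(V)=2e^{-1/(2V)}$. For $t=0.09$, the derivative of $\alpha_t\Theta_{\mathcal B}$ has the sign of $-V^2+2.18V-0.18$. The maximum is attained at $V=1.09+\sqrt{1.0081}$, and it is less than $1.296$.

**The alphabet $\mathcal A$ for $V\ge0.8$.** Put $q=2/(2+e^{1/V})$. Then $q\ge1/3$. Also $2q\le V$, since $V(2+e^{1/V})\ge2V+e>4$. For $q\ge1/3$, comparison of Taylor coefficients gives
$$1-q+q\cosh u\le e^{qu^2/2}.$$
Therefore
$$\sum_{z\in\mathcal A}e^{-(z-s)^2/(2V)}=(1+2e^{-1/V})\,e^{-s^2/(2V)}\big(1-q+q\cosh(\sqrt2s/V)\big)\le1+2e^{-1/V}.$$
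With $u=1/V\le1.25$, it follows that $\alpha_t\Theta_{\mathcal A}\le u^{1/4}(1+2e^{-u})$. The derivative of the right side has the sign of $e^u+2-8u$. On this range that expression is decreasing, and it vanishes in $(0.445,0.446)$. The maximum is thus at most
$$0.446^{1/4}(1+2e^{-0.445})<1.865.$$

**The remaining ranges.** On each interval below, bound $\alpha_t$ by its maximum and $\Theta$ by its value at the right endpoint. We use (B.1) for that value, except at $V=1$ for $\mathcal B$, where we use the exact formula. All entries are rounded up.

| Alphabet and $t$ | Range of $V$ | Bound on $\alpha_t$ | Bound on $\Theta$ | Product |
|---|---|---|---|---|
| $\mathcal B$, $0.09$ | $(0.09,\,0.3]$ | 1.2910 | 1.0026 | 1.295 |
| | $[0.3,\,0.5]$ | 1.2360 | 1.0367 | 1.282 |
| | $[0.5,\,0.75]$ | 1.1317 | 1.1391 | 1.290 |
| | $[0.75,\,1]$ | 1.0408 | 1.2131 | 1.263 |
| $\mathcal A$, $0.021$ | $(0.021,\,0.1]$ | 1.8576 | 1.0001 | 1.858 |
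| | $[0.1,\,0.3]$ | 1.6766 | 1.0714 | 1.797 |
| | $[0.3,\,0.6]$ | 1.3270 | 1.3804 | 1.832 |
| | $[0.6,\,0.8]$ | 1.1262 | 1.5866 | 1.787 |

This proves both bounds. ∎

## C Proof of Corollary 1

For large $n$, let $n'$ be the largest order in Theorem 1 that does not exceed $n$, and let $H$ be the corresponding matrix. Then $r=n-n'=o(n)$. Let $H_r$ consist of the first $r$ columns of $H$. Choose any $n\times n$ sign matrix $A$ whose first $n'$ rows are $[H\ \ H_r]$.

For a sign vector $x=(x',x'')$, put $w=Hx'+H_rx''$. We have $\|H_rx''\|_2=\sqrt{n'r}=o(n)$. Hence, uniformly in $x$,
$$\|w\|_2^2\ge(1-o(1))n^2,\qquad\|w\|_1\le(0.977+o(1))n^{3/2}.$$
It follows that
$$\|Ax\|_\infty\ge\|w\|_\infty\ge\frac{\|w\|_2^2}{\|w\|_1}\ge\Big(\frac1{0.977}-o(1)\Big)\sqrt n.$$
This proves the first claim.

For the second claim, let $H$ have order $n=n_i$. The map $H:\ell_\infty^n\to\ell_1^n$ has norm at most $0.977n^{3/2}$. Its inverse $H^{\mathsf T}/n:\ell_1^n\to\ell_\infty^n$ has norm $1/n$. The product of these two norms bounds the Banach–Mazur distance. ∎
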